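\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Real Curves in Toric Varieties and Plumbing]{Real Curves in Toric Varieties, Tropical Curves, and Plumbing}
\author{Claude}
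\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the tropical correspondence theorem for real curves in toric varieties, in the generality considered by Arg\"uz and Bousseau: any dimension, and any genus under a non-superabundance assumption. In plumbing coordinates, the curves to be counted solve a small perturbation of a system of binomial equations, and the implicit function theorem counts them. No degeneration of the target, log structure or obstruction theory is needed. The original statement requires two corrections, one to the multiplicity and one to the hypothesis in positive genus. We show by examples that both are necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Mikhalkin \cite[Theorems 1 and 3]{Mi} showed that plane tropical curves enumerate the complex curves in a toric surface, and also the real curves through points close to the tropical limit. The complex statement was extended to rational curves in all dimensions by Nishinou--Siebert \cite{NS}, and to non-superabundant curves of higher genus in \cite{Ni,Ty1,MR}. The real statement was extended to rational curves in all dimensions by Tyomkin \cite[\S5.1]{Ty2}.

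The main theorem of Arg\"uz--Bousseau \cite[Theorem 1.1]{AB} covers real curves of any genus in any dimension. Their proof degenerates the toric variety, counts maps to the central fibre, counts log structures on these maps, and smooths them by log deformation theory. It draws on \cite{NS,CFPU,GS}. We know of no other proof in this generality.

In this paper we leave the target alone and write down equations for the curves. Apart from elementary complex analysis, we use only the basic properties of Deligne--Mumford stable curves (Theorem \ref{thm:DM}) and Grauert's theorem on direct images. The equations also show that \cite[Theorem 1.1]{AB} is false as printed. What we prove is the corrected statement, for the same enumerative problems.

\subsection{Main results}

Let $X$ be the toric variety of a complete fan $\Sigma$ in $M_\R$, where $M=\Z^n$. It has the torus $T=M\otimes\C^\times$ and its standard real structure. We write $z^v$ for $v\otimes z$. As in \cite{AB}, an enumerative problem consists of the following data.
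\begin{itemize}
\item A genus $g\geq0$ and a degree $\Delta$, that is, an unordered list of $r$ nonzero vectors of $M$ lying on rays of $\Sigma$. We assume $r>0$ and $2g-2+r>0$. This excludes only constant maps and tropical curves without vertices, for which the formula of \cite{AB} is undefined.
\item Affine subspaces $\mathbf A=(A_1,\dots,A_\ell)$ of $M_\R$, of codimensions $d_j+1$, with
\begin{equation}\label{eq:dim}
\sum_j d_j=(n-3)(1-g)+r.
\end{equation}
Here $A_j=a_j+L_j\otimes\R$, with $L_j\subset M$ a saturated sublattice and $a_j\in M$. In \cite[\S2.4]{AB}, integrality is arranged by rescaling $M$.
\item Real points $\mathbf P=(P_1,\dots,P_\ell)$ of $T$.
\end{itemize}
For $t\in\R^\times$, let $Z_{j,t}\subset X$ be the closure of the coset $t^{a_j}P_j\cdot(L_j\otimes\C^\times)$. This is the incidence condition $Z_{A_j,P_j,t}$ of \cite{AB}. Let $N_t$ be the number of real stable maps $\varphi\colon C\to X$ of genus $g$ and degree $\Delta$, with real points $x_1,\dots,x_\ell$ such that $\varphi(x_j)\in Z_{j,t}$ (see \S\ref{sec:maps}).

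Let $\T$ be the set of marked tropical curves of genus $g$ and degree $\Delta$ matching $\mathbf A$. We assume that $\mathbf A$ is general in the sense of Definition \ref{def:general}, all of whose conditions are imposed in \cite{AB}. To each $h\in\T$ we attach in \S\ref{sec:mult} a square integer matrix $\Theta_h$ and a point $\sigma_h$ of a real torus. The point $\sigma_h$ depends on $\mathbf P$ and on the sign of $t$. The \emph{real multiplicity} $m^\R_h$ is the number of real solutions of the binomial system $\Theta_h(y)=\sigma_h$. In the language of \cite{AB}, it is the real index of $\Theta_h$ twisted by $\sigma_h$.

As $t\to0$, the curves counted by $N_t$ have tropical limits, which have degree $\Delta$, match $\mathbf A$, and have genus at most $g$. We say that there is \emph{no loss of genus} if they all have genus $g$ (Definition \ref{def:limit}). This is automatic when no tropical curve of degree $\Delta$ and smaller genus matches $\mathbf A$. In particular it is automatic for $g=0$, and for $n=2$ with points in tropically general position \cite[Definition 4.7]{Mi}.

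\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:intro}
Let $\mathbf A$ be general. If there is no loss of genus, then
\[
N_t=\sum_{h\in\T}m^\R_h
\]
for all $t\in\R^\times$ sufficiently close to $0$. Conversely, if this equality holds for all such $t$, then there is no loss of genus.
\end{theorem}

This differs from \cite[Theorem 1.1]{AB} in two ways. First, the multiplicity in \cite{AB} is a product of weights and real indices of smaller matrices. Such a factorization is valid over $\C$, but not over $\R$. In \S\ref{sec:comparison} we derive the correct product formula, and we give rational examples in which the printed one predicts $3$, $4$ and $2$ real curves while there are $1$, $2$ and $0$. Second, the last step of the proof of \cite[Theorem 7.1]{AB} takes for granted that there is no loss of genus. This does not follow from the other hypotheses (Example \ref{ex:genus}), and by the converse above it cannot be replaced by anything weaker.

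The proof has three steps. Montel's theorem shows that, for small $t$, each curve to be counted is close to the maximally degenerate stable curve of some $h\in\T$. Near that stable curve, integrating $d\log\varphi$ turns the problem into a system
\[
\Theta_h(y)\cdot(1+o(1))=\sigma_h .
\]
The implicit function theorem then matches its solutions with those of $\Theta_h(y)=\sigma_h$, compatibly with complex conjugation.

The closest earlier argument is Tyomkin's \cite{Ty2}, which Blomme \cite{Bl} adapted to other real structures. We owe to it the idea of viewing the equations as a deformation of a homomorphism of tori. It relies on global coordinates for rational curves, and Tyomkin suggests there that local analytic coordinates should give realization theorems in higher genus. Tropical curves of positive genus were realized analytically by Speyer \cite{Sp}, using uniformization, and by Lang \cite{La}, using differentials with integral periods on degenerating Riemann surfaces; see also \cite{Ic}. Our use of $d\log\varphi$ is in the spirit of \cite{La}, and our tropical limit is a version for sequences of the tropicalization by stable reduction in \cite{Ty1}.

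\subsection{Future directions}

We do not treat Welschinger signs, which are the subject of the second theorem of \cite{AB}. It would be interesting to read them off from the equations of \S\ref{sec:count}. Another question is to count the real curves which lose genus. Complex curves of genus one have been counted without any non-superabundance assumption by Cela--Koyama \cite{CK}.

\subsection{Plan of the paper}

In \S\ref{sec:trop} we define the real multiplicity. In \S\ref{sec:limits} we construct tropical limits. In \S\ref{sec:count} we derive and solve the equations, and in \S\ref{sec:main} we deduce Theorem \ref{thm:intro}. The comparison with \cite{AB} in \S\ref{sec:comparison} is not used in the proof.

\section{Tropical curves and real multiplicities}\label{sec:trop}

This section contains the linear algebra of the problem.

\subsection{Tropical curves in $\R^n$}

Our graphs are finite and connected, and may have unbounded edges. We write $\Gamma^{[0]}$ for the set of vertices of $\Gamma$ and $\Gamma^b$ for the set of bounded edges. We orient all edges, the unbounded ones away from their vertex. An edge $E$ starts at a vertex $\partial^-E$, where it has a flag (half-edge) $E^-$. A bounded edge ends at a vertex $\partial^+E$, with a flag $E^+$.

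A \emph{tropical curve} is a map $h\colon\Gamma\to M_\R$ from a graph without vertices of valence one or two, which embeds each edge as a segment or ray of rational slope. Each edge has a weight $w(E)\in\Z_{>0}$. For a flag $F=(V,E)$, let $v_F$ be $w(E)$ times the primitive vector pointing from $h(V)$ along $h(E)$. We require that the $v_F$ sum to zero at each vertex, and we put $v_E=v_{E^-}$. The genus is $b_1(\Gamma)$, and the degree is the list of the $v_E$ for unbounded $E$. A marking is a tuple of closed edges $(E_1,\dots,E_\ell)$, and the marked curve \emph{matches} $\mathbf A$ if $h(E_j)$ meets $A_j$ for all $j$. We fix one representative of each isomorphism class in $\T$.

\begin{definition}\label{def:general}
The constraint $\mathbf A$ is \emph{general} if $\T$ is finite and, for every $h\in\T$, the graph $\Gamma$ is trivalent, $h$ is injective on vertices, and no vertex is mapped into any $A_j$.
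\end{definition}

These conditions appear in \cite[\S1.2 and Definition 2.11]{AB}. Non-superabundance is also assumed there, but it follows from Lemma \ref{lem:rigid}(i).

\subsection{Real multiplicities}\label{sec:mult}

For $h\in\T$, consider the map of lattices
\begin{gather*}
\Theta_h\colon\ \Lambda=M^{\Gamma^{[0]}}\oplus\Z^{\Gamma^b}\oplus\Z^\ell\longrightarrow
\Lambda'=M^{\Gamma^b}\oplus\bigoplus_j M/L_j,\\
(\phi,l,\lambda)\longmapsto
\Big(\big(\phi(\partial^+E)-\phi(\partial^-E)-l_Ev_E\big)_E,\ \big(\phi(\partial^-E_j)+\lambda_jv_{E_j}\big)_j\Big),
\end{gather*}
and put $a=(0,(a_j)_j)\in\Lambda'$. The positions of the vertices, the lengths of the edges, and the positions of the points $h(E_j)\cap A_j$ along their edges form a vector $\xi_h=(h,l,\lambda)\in\Lambda_\R$. It satisfies
\begin{equation}\label{eq:xi}
\Theta_h(\xi_h)=a,\qquad l_E>0,\qquad 0<\lambda_j<l_{E_j},
\end{equation}
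where $l_E=\infty$ for an unbounded edge.

\begin{lemma}\label{lem:rigid}
Let $\mathbf A$ be general and $h\in\T$.
\begin{enumerate}
\item[(i)] The map $\Theta_h$ is injective with finite cokernel.
\item[(ii)] An automorphism of $\Gamma$ preserving the points $h(V)$ and the vectors $v_F$ fixes every flag.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Adding to $\xi_h$ a small multiple of $(\phi,l',\lambda')\in\ker\Theta_h$ preserves \eqref{eq:xi}, and so gives an element of $\T$. As $\T$ is finite, $\phi=0$. Then $l'=0$ because $v_E\neq0$. Also $\lambda'=0$, because $v_{E_j}\in L_j$ would put a vertex in $A_j$. A trivalent graph of genus $g$ with $r$ unbounded edges has $2g-2+r$ vertices and $3g-3+r$ bounded edges, so $\Lambda$ and $\Lambda'$ have the same rank by \eqref{eq:dim}.

(ii) The automorphism fixes each vertex. If it moved a flag, the three vectors at some vertex would be $v,v,-2v$. Sliding that vertex in the direction $v$ would give infinitely many elements of $\T$.
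\end{proof}

Label the flags at each vertex by $F_0,F_1,F_\infty$ in any order, and define elements of $T$ by
\[
\epsilon_{F_0}=\epsilon_{F_1}=1,\qquad \epsilon_{F_\infty}=(-1)^{v_{F_1}}.
\]
We also write $\Theta_h$ for the induced homomorphism of tori.

\begin{definition}
Put
\[
\sigma_h=\Big(\big(\epsilon_{E^-}\epsilon_{E^+}\big)_E,\ \big(\epsilon_{E_j^-}(\sgn t)^{a_j}P_j\big)_j\Big)\in\Lambda'\otimes\R^\times .
\]
The \emph{real multiplicity} of $h$ is $m_h^\R=\#\{y\in\Lambda\otimes\R^\times\mid\Theta_h(y)=\sigma_h\}$.
\end{definition}

We have $\R^\times=\{\pm1\}\times\R_{>0}$, and $\Theta_h$ is bijective on the positive parts. So $m^\R_h$ counts the solutions of a linear system over $\Z/2$. If the system is solvable, then $m_h^\R=2^k$, where $k$ is the number of even invariant factors of $\Theta_h$.

\section{Real stable maps and their tropical limits}\label{sec:limits}

In this section we locate the curves to be counted in the moduli space of stable curves.

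\subsection{Real stable maps}\label{sec:maps}

Let $C$ be a connected nodal curve of arithmetic genus $g$. A stable map $\varphi\colon C\to X$ has \emph{degree} $\Delta=\{v_1,\dots,v_r\}$ if $\varphi^{-1}(X\setminus T)$ consists of smooth points $p_1,\dots,p_r$, and $z^{-v_i}\varphi$ extends to a holomorphic map to $T$ near $p_i$, where $z$ is a local coordinate at $p_i$. We call the $p_i$ \emph{contact points}. Since $v_i$ lies on a ray of $\Sigma$, this says that $\varphi$ is torically transverse with the prescribed tangencies, and every map $C\setminus\{p_i\}\to T$ of this local form extends to $C$.

The pointed curve $(C,p_1,\dots,p_r)$ is stable. Indeed, a non-contracted component has at least two contact points, and it either has a node or is all of $C$.

Let $\cM_t$ be the set of isomorphism classes of real stable maps of genus $g$ and degree $\Delta$, together with real points $x_1,\dots,x_\ell\in C$ such that $\varphi(x_j)\in Z_{j,t}$. Thus $N_t=\#\cM_t$.

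\begin{remark}
We let the $x_j$ be arbitrary real points, whereas \cite{AB} uses marked stable maps, where colliding special points are separated by contracted spheres. Under the hypotheses of Theorem \ref{thm:intro}, we will see that $C$ is smooth and $\varphi(x_j)\in T$. So the two counts agree unless three of the $x_j$ coincide, in which case the set of marked stable maps is infinite.
\end{remark}

\subsection{Stable curves and plumbing}

Every stable $r$-pointed curve $C_0$ has a Kuranishi family, or universal deformation, $\cC\to(B,0)$, with fibres $C_b$. Let $G$ be the dual graph of $C_0$. A vertex $V$ corresponds to a component $C_V^\circ$ of the complement of the special points. An edge $E$ corresponds to a special point $p_E$, which is a node if $E$ is bounded. Near $p_E$ there are fibre coordinates $z_F$, one for each flag of $E$. If $E$ is unbounded, the marked section is $z_{E^-}=0$. If $E$ is bounded, the family is given by
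\[
z_{E^-}z_{E^+}=q_E(b),\qquad q_E(0)=0 .
\]
For a fixed small $\rho<1$, the part of $C_b$ where these coordinates have modulus at most $\rho$ is the \emph{neck} of $E$. It is a disc, an annulus, or two discs meeting at a node. If $\varphi$ maps the complement of the marked points of $C_b$ to $T$, its \emph{winding vector} at a flag $F$ is
\[
\frac1{2\pi i}\oint_{|z_F|=\rho}d\log\varphi\ \in M .
\]

\begin{construction}[Plumbing]\label{con:plumb}
Let $\Gamma$ be trivalent, with flags labelled as in \S\ref{sec:mult}. For each vertex take a sphere $S_V=\PP^1$ with coordinate $z$, and put
\[
z_{F_0}=z,\qquad z_{F_1}=1-z,\qquad z_{F_\infty}=1/z .
\]
Let $q\in\C^{\Gamma^b}$ be small. For each bounded edge $E$, delete the two discs $|z_{E^\pm}|\leq\frac14$ and glue in
\[
\{z_{E^-}z_{E^+}=q_E,\ |z_{E^\pm}|<\tfrac12\}
\]
along the annuli $\frac14<|z_{E^\pm}|<\frac12$. For each unbounded edge, mark the point $z_{E^-}=0$. This gives a family of stable curves $C_q$, for which we take $\rho=\frac13$. Conjugating the coordinates defines an antiholomorphic isomorphism $C_q\to C_{\bar q}$.
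\end{construction}

We use the following classical facts \cite{DM,Kn}; see \cite[Chapters X--XII]{ACG} for the analytic setting. The first two express that $\overline{\cM}_{g,r}$ is a compact Hausdorff orbifold.

\begin{theorem}\label{thm:DM}
Consider stable $r$-pointed curves of genus $g$.
\begin{enumerate}
\item[(i)] Every sequence of such curves has a subsequence isomorphic to fibres $C_{b_k}$, with $b_k\to0$, of one Kuranishi family.
\item[(ii)] Let $\alpha_k\colon C_{b_k}\to C'_{b'_k}$ be isomorphisms between fibres of two Kuranishi families, with $b_k,b'_k\to0$. Then infinitely many $\alpha_k$ are restrictions of one isomorphism of germs of families. Such an isomorphism is determined by its restriction to the central fibre.
\item[(iii)] A stable curve has at most $3g-3+r$ nodes. In case of equality, its dual graph is trivalent and Construction \ref{con:plumb} gives its Kuranishi family.
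\end{enumerate}
\end{theorem}

\subsection{Tropical limits}

Take a sequence $(\varphi_k\colon C_k\to X,(x_{k,j})_j)\in\cM_{t_k}$ with $t_k\to0$. We pass to subsequences freely. By Theorem \ref{thm:DM}(i), we may assume that $C_k$, with its contact points, is the fibre over $b_k\to0$ of the Kuranishi family of a curve $C_0$ with dual graph $G$. We may also assume that each $x_{k,j}$ converges to a point of $C_0$. Let $\Log\colon T\to M_\R$ be the coordinatewise logarithm of the modulus.

\begin{lemma}\label{lem:montel}
Along a subsequence, there are $\eta_k(V)\in M_\R$ such that the following hold.
\begin{enumerate}
\item[(i)] The winding vectors $v_F$ of $\varphi_k$ do not depend on $k$. They sum to zero at each vertex, and $v_{E^+}=-v_{E^-}$.
\item[(ii)] We have $\Log\varphi_k=\eta_k(V)+O(1)$ near each compact subset of $C_V^\circ$.
\item[(iii)] For each flag $F=(V,E)$, we have $\Log\varphi_k-v_F\log|z_F|=\eta_k(V)+O(1)$ on the neck of $E$.
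\end{enumerate}
Terms with $v_F=0$ are read as zero.
\end{lemma}

\begin{proof}
Choose $o_k\in C_k$ converging to a point of $C^\circ_V$, and put $\eta_k(V)=\Log\varphi_k(o_k)$. Let $f_k$ be a coordinate of $\varphi_k/\varphi_k(o_k)$. Its degree is bounded by some $d\geq1$ depending only on $\Delta$. Near any point of $C_V^\circ$, the family is the product of $B$ and a disc. On this disc $f_k$ has no zeros or poles, and it is constant or takes the value $1$ at most $d$ times. So one of its $d+1$ holomorphic $(d+1)$-st roots omits both $0$ and $1$. By the theorems of Montel and Hurwitz, a subsequence of $f_k$ converges locally uniformly, either to a function without zeros or poles, or to one of the constants $0,\infty$.

Cover $C_V^\circ$ by countably many discs and take a diagonal subsequence. The constants $0,\infty$ do not occur, since $f_k(o_k)=1$ and $C_V^\circ$ is connected. Hence $\varphi_k/\varphi_k(o_k)$ converges to a holomorphic map $C_V^\circ\to T$. This gives (ii), and shows that the winding vectors are eventually constant. The rest of (i) is Cauchy's theorem. Note that if $q_E(b_k)=0$, then $\varphi_k$ maps both discs of the neck to $T$, so $v_E=0$.

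The left side of (iii) is the real part of a single-valued holomorphic function on the neck. So it has the same mean on all boundary circles of the neck. By (ii), its oscillation on each of these circles is $O(1)$, and it equals $\eta_k(V)+O(1)$ on $|z_F|=\rho$. Now apply the maximum principle.
\end{proof}

Call an index $j$ \emph{regular} if $x_{k,j}$ is not a contact point and converges to $p_{E_j}$ for some edge $E_j$ with $v_{E_j}\neq0$. Put
\[
h_k(V)=\frac{\eta_k(V)}{\log|t_k|},\qquad
l_{k,E}=\frac{\log|q_E(b_k)|}{\log|t_k|},\qquad
\lambda_{k,j}=\frac{\log|z_{E_j^-}(x_{k,j})|}{\log|t_k|}\quad(j\text{ regular}),
\]
except that $l_{k,E}=0$ when $v_E=0$. Then
\begin{equation}\label{eq:cone}
l_{k,E}\geq0,\qquad 0\leq\lambda_{k,j}\leq l_{k,E_j}.
\end{equation}
We claim that, for suitable vertices $V_j$,
\begin{equation}\label{eq:approx}
\begin{aligned}
h_k(\partial^+E)-h_k(\partial^-E)-l_{k,E}v_E&\to0 &&(E\text{ bounded}),\\
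h_k(\partial^-E_j)+\lambda_{k,j}v_{E_j}&\to a_j \text{ in }(M/L_j)_\R &&(j\text{ regular}),\\
h_k(V_j)&\to a_j \text{ in }(M/L_j)_\R &&(j\text{ not regular}).
\end{aligned}
\end{equation}
The first line follows by comparing Lemma \ref{lem:montel}(iii) for the two flags of $E$. The second follows by evaluating it at $x_{k,j}$. The third follows in the same way from (ii) or (iii) if $x_{k,j}$ tends to a nonspecial point or to a node with $v_E=0$. In the remaining case, $x_{k,j}$ is the contact point of an unbounded edge $E$. A character of $T$ vanishing on $L_j$ is a nonzero constant on $Z_{j,t_k}\cap T$. Since $Z_{j,t_k}$ meets the open orbit of the toric divisor of $v_E$, this character has no zero or pole along that divisor. Thus $v_E\in L_j$, and we can again evaluate (iii) at $x_{k,j}$, modulo $L_j$.

The inequalities \eqref{eq:cone} define a polyhedral cone, and the left sides of \eqref{eq:approx} define a linear map on it. A linear image of a polyhedral cone is closed. Hence some $(h,l,\lambda)$ in the cone satisfies \eqref{eq:approx} with equalities in place of limits.

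Extend $h$ to $G$ by segments and rays in the directions $v_E$. Contract the edges on which $h$ is constant, and erase the divalent vertices. By Lemma \ref{lem:montel}(i), the result is a tropical curve $h\colon\Gamma\to M_\R$ of degree $\Delta$ and genus at most $b_1(G)\leq g$. For each $j$, mark an edge containing the point of parameter $\lambda_j$ on $E_j$ if $j$ is regular, and containing $V_j$ otherwise. Then $h$ matches $\mathbf A$.

\begin{definition}\label{def:limit}
A marked tropical curve obtained in this way is a \emph{tropical limit} of the sequence. There is \emph{no loss of genus} if all tropical limits of all such sequences have genus $g$.
\end{definition}

\begin{proposition}\label{prop:limit}
Let $\mathbf A$ be general, and suppose that a tropical limit $h\colon\Gamma\to M_\R$ has genus $g$, so that $h\in\T$. Along a subsequence, $C_k$ is a smooth plumbed curve $C_{q_k}$ for $\Gamma$ with $q_k\to0$, the winding vectors of $\varphi_k$ are the vectors $v_F$ of $h$, and $x_{k,j}$ tends to $p_{E_j}$ without being a contact point.
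\end{proposition}

\begin{proof}
The trivalent graph $\Gamma$ has $3g-3+r$ bounded edges, and $G$ has at most that many. Each contraction or erasure lowers the number of bounded edges. So $G=\Gamma$, and the family is the plumbing family by Theorem \ref{thm:DM}(iii). All $v_E$ are nonzero, hence so are all coordinates of $q_k$. Every $j$ is regular, because no vertex is mapped into $A_j$.
\end{proof}

\section{Counts of curves near a maximally degenerate curve}\label{sec:count}

In this section we fix $h\in\T$ and the sign of $t$, and we find all maps of the kind described in Proposition \ref{prop:limit}.

\subsection{The equations}

On the sphere $S_V$, consider the map $f_V(z)=z^{v_{F_0}}(1-z)^{v_{F_1}}$. By the balancing condition, at each of the three flags of $V$ we have
\begin{equation}\label{eq:fV}
f_V=\epsilon_F\,z_F^{v_F}\,(1+O(z_F)).
\end{equation}
This is the origin of the signs $\epsilon_F$.

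Write a point of $\Lambda\otimes\C^\times$ as $Y=(c,q,s)$, with $c_V\in T$ and $q_E,s_j\in\C^\times$. Let $\mu(Y)$ be the tuple formed by all $q_E$, all $s_j$, and the ratios $q_{E_j}/s_j$ for bounded $E_j$. If its maximum norm $\|\mu(Y)\|$ is small, then $Y$ determines a smooth curve $C_q$ and points $x_j$ on the necks of the $E_j$, given by $z_{E_j^-}(x_j)=s_j$.

\begin{proposition}\label{prop:equations}
There are $\delta>0$ and a holomorphic map $U$ from a neighbourhood of the polydisc $\{\|\mu\|\leq\delta\}$ to $\Lambda'\otimes\C^\times$, with $U(0)=1$ and commuting with conjugation, such that the following are equivalent whenever $\|\mu(Y)\|\leq\delta$.
\begin{enumerate}
\item[(a)] There is a map $\varphi_Y\colon C_q\to X$ of degree $\Delta$, with the marked points of $C_q$ as contact points and with winding vectors $v_F$, which sends $-1\in S_V$ to $c_Vf_V(-1)$ for all $V$, and $x_j$ into $Z_{j,t}$ for all $j$.
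\item[(b)] The point $Y$ satisfies
\begin{equation}\label{eq:main}
\Theta_h(Y)\cdot U(\mu(Y))=|t|^a\sigma_h .
\end{equation}
\end{enumerate}
The map $\varphi_Y$ is unique when it exists.
\end{proposition}

\begin{proof}
We first find the only candidate for $d\log\varphi_Y$. Let $D$ be the divisor of marked points. By Riemann--Roch, $H_q=H^0(C_q,\omega_{C_q}(D))$ has dimension $g+r-1$ for all small $q$, including those with $C_q$ singular. Since this dimension is constant, Grauert's theorem \cite[Chapter 10]{GR} gives holomorphic sections of $\omega_{\cC/B}(D)$ restricting to a basis of each $H_q$.

Let $W$ be the space of tuples of complex numbers indexed by the flags, which sum to zero at each vertex and on each bounded edge. The periods $\frac1{2\pi i}\oint_{|z_F|=\rho}$ define a linear map $H_q\to W$ depending holomorphically on $q$. For $q=0$ it is bijective: on a sphere there is exactly one form with at most simple poles at $0,1,\infty$ and with given residues of sum zero. So it is bijective for small $q$. Hence there is a unique $\theta_q\in H_q\otimes M$ with periods $v_F$. It is holomorphic in $q$, and $\theta_0=d\log f_V$ on $S_V$.

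Let $S_{V,q}\subset C_q$ be the pair of pants formed by what remains of $S_V$ and by the parts $z_F\neq0$ of the adjacent necks, without the marked points. The periods of $\theta_q$ on it lie in $2\pi iM$, so
\[
f_{V,q}(x)=f_V(-1)\exp\int_{-1}^x\theta_q
\]
is a well-defined map $S_{V,q}\to T$, and $f_{V,0}=f_V$.

Next we expand $f_{V,q}$ on a neck. Near the node of a bounded edge $E$, the total space $\cC$ has coordinates $z=z_{E^-}$, $z'=z_{E^+}$ and $q'=(q_{E'})_{E'\neq E}$. We have a convergent power series
\[
\theta_q=\sum_{i,k\geq0}\beta_{ik}(q')\,z^i(z')^k\,\frac{dz}z .
\]
On a fibre $zz'=q_E$, the terms with $i=k$ account for the period, and the others are exact. Thus
\[
\theta_q=v_{E^-}\frac{dz}z+d\psi=v_{E^+}\frac{dz'}{z'}+d\psi,
\qquad\text{where }\ \psi=\sum_{i\neq k}\frac{\beta_{ik}(q')}{i-k}\,z^i(z')^k .
\]
For an unbounded edge the same holds without the variable $z'$. So for each flag $F=(V,E)$ we can write
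\begin{equation}\label{eq:UF}
f_{V,q}=\epsilon_F\,z_F^{v_F}\,U_F,\qquad U_F=\kappa_F(q)\exp\psi .
\end{equation}
Evaluating at $z_F=\rho$ shows that the constant of integration $\kappa_F(q)\in T$ is holomorphic in $q$. Hence $U_F$ is a holomorphic map from a neighbourhood of $p_E$ in $\cC$ to $T$. By \eqref{eq:fV}, $U_F(p_E)=1$. The ratio $U_{E^+}/U_{E^-}$ depends only on $q$. Since $\theta_q$ is unique and its defining periods are real, all these maps commute with conjugation.

Now let $\varphi_Y$ be as in (a). Then $d\log\varphi_Y$ lies in $H_q\otimes M$ and has periods $v_F$, so it equals $\theta_q$. Therefore $\varphi_Y=c_Vf_{V,q}$ on $S_{V,q}$, which proves uniqueness. By \eqref{eq:UF}, the maps $c_Vf_{V,q}$ agree on the neck of a bounded edge $E$ if and only if
\[
c_{\partial^+E}\,c_{\partial^-E}^{-1}\,q_E^{-v_E}\cdot\frac{U_{E^+}}{U_{E^-}}(q)=\epsilon_{E^-}\epsilon_{E^+}.
\]
If they agree on all these necks, they define a map of degree $\Delta$ with winding vectors $v_F$. This map sends $x_j$ into $Z_{j,t}$ if and only if
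\[
c_{\partial^-E_j}\,s_j^{v_{E_j}}\cdot U_{E_j^-}(x_j)=\epsilon_{E_j^-}t^{a_j}P_j
\qquad\text{in }(M/L_j)\otimes\C^\times .
\]
The coordinates of $x_j$ in $\cC$ are entries of $\mu(Y)$. So these equations together have the form \eqref{eq:main}.
\end{proof}

\subsection{The solutions}

\begin{lemma}\label{lem:solutions}
For small $t$, the solutions of \eqref{eq:main} with $\|\mu(Y)\|\leq\delta$ are in bijection with the complex solutions of $\Theta_h(y)=\sigma_h$, and exactly $m_h^\R$ of them are real. They satisfy $\mu(Y)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Substitute $Y=|t|^{\xi_h}y$. By \eqref{eq:xi}, the equation becomes
\begin{equation}\label{eq:rescaled}
\Theta_h(y)\cdot U(\tau\mu(y))=\sigma_h,
\qquad \tau=\big(|t|^{l_E},\,|t|^{\lambda_j},\,|t|^{l_{E_j}-\lambda_j}\big).
\end{equation}
The product $\tau\mu(y)$ is taken entry by entry, and $\tau\to0$ as $t\to0$. By Lemma \ref{lem:rigid}(i), $\Theta_h$ is a finite covering of complex tori. As $U$ maps the closed polydisc to a compact set, all solutions $y$ lie in a compact set independent of $t$. So they approach the finite set $\Theta_h^{-1}(\sigma_h)$ as $t\to0$. By the implicit function theorem with parameter $\tau$, there is exactly one solution near each $y_0\in\Theta_h^{-1}(\sigma_h)$, and for it $\mu(Y)=\tau\mu(y)\to0$. Conjugation takes the solution near $y_0$ to the solution near $\bar y_0$. So this solution is real exactly when $y_0$ is.
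\end{proof}

\section{The tropical correspondence theorem for real curves}\label{sec:main}

Each pair $(h,Y)$, with $h\in\T$ and $Y$ a solution as in Lemma \ref{lem:solutions}, gives a complex map $\varphi_Y$ with points $x_1,\dots,x_\ell$. It remains to check that nothing is counted twice.

\begin{lemma}\label{lem:distinct}
Let $t$ be small. If $\alpha$ is an isomorphism between the marked maps given by $(h,Y)$ and $(h',Y')$, then $h=h'$, $Y=Y'$, and $\alpha$ is the identity.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples for a sequence $t_k\to0$. We may assume that $h$, $h'$ and the induced bijection of contact points are fixed. By Theorem \ref{thm:DM}(ii), we may also assume that the isomorphisms come from one isomorphism $\alpha$ of plumbing families. On the central fibres, $\alpha$ induces an isomorphism $\Gamma\to\Gamma'$. It preserves the $v_F$, because they are winding vectors, and it preserves the marked edges, because $x_j\to p_{E_j}$. So $h$ and $h'$ both give solutions of $\Theta_h(\xi)=a$. By Lemma \ref{lem:rigid}, $h=h'$ and $\alpha$ fixes every flag.

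Thus $\alpha$ fixes three points on each sphere of $C_0$. It is therefore the identity on $C_0$, and hence on the family. This gives $q=q'$, $s=s'$ and $c=c'$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mathbf A$ be general. Then $N_t\geq\sum_{h\in\T}m^\R_h$ for all sufficiently small $t\in\R^\times$. Equality holds for all sufficiently small $t$ if and only if there is no loss of genus.
\end{theorem}

\begin{proof}
By the uniqueness in Proposition \ref{prop:equations}, the conjugate of the marked map $\varphi_Y$ is $\varphi_{\bar Y}$. If $Y$ is real, conjugation of the plumbing coordinates is therefore a real structure on $\varphi_Y$. Conversely, if $\varphi_Y$ has a real structure, then $Y=\bar Y$ by Lemma \ref{lem:distinct}. The real structure is unique, since two of them differ by an automorphism. By Lemmas \ref{lem:solutions} and \ref{lem:distinct}, the maps $\varphi_Y$ thus account for exactly $\sum_h m_h^\R$ elements of $\cM_t$.

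Suppose that there is no loss of genus, and that $\cM_{t_k}$ has a further element $\varphi_k$ for some sequence $t_k\to0$. Proposition \ref{prop:limit} provides $h\in\T$ and parameters $q,s$ for a subsequence. Define $c_V$ by the value of $\varphi_k$ at $-1\in S_V$. The resulting points $Y_k$ have $\mu(Y_k)\to0$. By Proposition \ref{prop:equations}, for large $k$ the point $Y_k$ solves \eqref{eq:main} and $\varphi_k=\varphi_{Y_k}$. This is a contradiction.

Conversely, suppose that equality holds for all small $t$. Then any sequence as in \S\ref{sec:limits} has a subsequence of maps $\varphi_Y$ belonging to a single $h\in\T$. Since $\mu(Y)\to0$, we have $G=\Gamma$, the winding vectors are those of $h$, and each $j$ is regular with edge $E_j$. A tropical limit thus solves $\Theta_h(\xi)=a$. So it is $h$, which has genus $g$.
\end{proof}

\section{Comparison with the formula of Arg\"uz--Bousseau}\label{sec:comparison}

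In this section we factor $m_h^\R$, and we show that the changes to the original statement are necessary.

\subsection{The multiplicity as a product}

Let $u_E=v_E/w(E)$ and $\bar L_j=(\Q u_{E_j}+\Q L_j)\cap M$. Let $\nu_j$ be the index of $\Z u_{E_j}+L_j$ in $\bar L_j$. Passing to quotients, $\Theta_h$ induces the map
\[
\mathcal T_h\colon M^{\Gamma^{[0]}}\longrightarrow\bigoplus_{E\in\Gamma^b}M/\Z u_E\oplus\bigoplus_jM/\bar L_j
\]
of \cite{NS,AB}. Let $\bar\sigma_h$ be the image of $\sigma_h$ in the real torus of its target. For a positive integer $k$, put $k^\R=\gcd(k,2)$.

To solve $\Theta_h(c,q,s)=\sigma_h$, first solve $\mathcal T_h(c)=\bar\sigma_h$. The vector $v_E$ is $w(E)$ times a generator of $\Z u_E$, and $v_{E_j}$ is $w(E_j)\nu_j$ times a generator of $\bar L_j/L_j\simeq\Z$. So for each real solution $c$, the remaining equations read
\[
q_E^{w(E)}=\gamma_E(c),\qquad s_j^{w(E_j)\nu_j}=\gamma_j(c),
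\]
with right sides in $\R^\times$. Call $c$ \emph{admissible} if the right side is positive whenever the exponent is even. Counting real roots gives
\begin{equation}\label{eq:product}
m_h^\R=\prod_{E\in\Gamma^b}w(E)^\R\cdot\prod_j\big(w(E_j)\nu_j\big)^\R\cdot
\#\{\text{admissible real }c\mid\mathcal T_h(c)=\bar\sigma_h\}.
\end{equation}
Over $\C$ all the roots exist, and the same computation gives the multiplicity of \cite{NS}.

In this notation, the multiplicity in \cite[Theorem 1.1]{AB} is
\begin{equation}\label{eq:AB}
\prod_{E\in\Gamma^b}w(E)^\R\cdot\prod_jw(E_j)\,\nu_j^\R\cdot
\#\{\text{real }c\mid\mathcal T_h(c)=(1,(P_j)_j)\}.
\end{equation}
The vertices of $h$ are integral in \cite{AB}, so the factors $(\sgn t)^{a_j}$ in $\bar\sigma_h$ can be absorbed into $c$. Three differences remain: the factors for the marked edges, the admissibility condition, and the signs $\epsilon_F$. Whenever these have no effect, Theorem \ref{thm:main} gives the printed formula. This happens, for instance, if the marked edges have weight one and all weights, all $\nu_j$ and the index of $\mathcal T_h$ are odd.

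\subsection{Examples}

The first two examples show, by direct computation, that each of the three differences matters. In all the examples $P_j=1$. Rescaling $M$ replaces $t$ by a power of $t$ and does not change the conclusions.

\begin{example}
Let $n=2$, $g=0$ and $\Delta=\{v_0,v_1,-v_0-v_1\}$, with $v_0,v_1$ linearly independent. Take $A_1=\{v_0\}$ and $A_2=\{v_1\}$. Then $\T$ consists of the tripod with vertex $0$. The maps of degree $\Delta$ are $z\mapsto c\,z^{v_0}(1-z)^{v_1}$. Put
\[
\frac{x_1}{x_2}=t\alpha,\qquad\frac{1-x_1}{1-x_2}=\frac\beta t .
\]
Eliminating $c$ from the incidence conditions gives $\alpha^{v_0}\beta^{v_1}=1$. For small $t$, each solution determines $x_1,x_2,c$, and the curve is real exactly when $\alpha$ and $\beta$ are.

For $v_0=(3,0)$ and $v_1=(0,1)$, the equations are $\alpha^3=\beta=1$. So $N_t=1$, while \eqref{eq:AB} equals $3$.

For $v_0=(2,0)$ and $v_1=(1,2)$, they are $\alpha^2\beta=\beta^2=1$. So $N_t=2$. Here $\mathcal T_h$ has index $2$ and \eqref{eq:AB} equals $4$, even if $w(E_j)$ is read as $w(E_j)^\R$. Only one of the two real solutions $c$ is admissible.
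\end{example}

\begin{example}
Let $X=\PP^2\times\PP^1$, $g=0$ and $\Delta=\{e_1,e_2,-e_1-e_2\}$, and take
\[
A_1=e_1+\R e_3,\qquad A_2=e_2+\R e_3,\qquad A_3=-e_1-e_2+\R(0,2,1).
\]
Again $\T$ consists of the tripod with vertex $0$. All weights and all $\nu_j$ equal $1$, and $\mathcal T_h(x,y,z)=(y,x,x-y+2z)$ has index $2$. So \eqref{eq:AB} equals $2$.

A curve of degree $\Delta$ is a line in some $\PP^2\times\{s\}$. The first two conditions force it to be $x+y=1+t$. The third says that it contains $(t^{-1},t^{-1}s^2)$, that is, $s^2=-1+t+t^2$. So $N_t=0$ for small $t$. The obstruction is the sign $\epsilon_{F_\infty}$.
\end{example}

The last example concerns the hypothesis.

\begin{example}\label{ex:genus}
Let $n=2$, $g=1$ and $\Delta=\{(-1,-1),(-1,2),(2,-1)\}$. Let $A_1,A_2,A_3$ be the points $(0,0)$, $(-1,-1)$, $(-1,2)$. The weighted image of a tropical curve of degree $\Delta$ is the corner locus of a function
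\[
\min(b_1+x,\ b_2+y,\ b_3-x-y,\ b_4).
\]
If it contains $A_1$, then one of $b_1,b_2,b_3$ is minimal among the $b_i$. If it also contains $A_2$ and $A_3$, this forces $b_1=b_2=b_3\leq b_4$. The image is then a tripod with weights one, so the curve has genus $0$. Thus $\T$ is empty, and $\mathbf A$ is general, also in the sense of \cite{AB}.

On the other hand, for small $t$ there is a unique curve $\alpha_1x+\alpha_2y+\alpha_3(xy)^{-1}+\alpha_4=0$ through $(1,1)$, $(t^{-1},t^{-1})$ and $(t^{-1},t^2)$. It is real. As $t\to0$ it tends to $x-y-(xy)^{-1}+1=0$, which is a smooth curve of genus one and degree $\Delta$. So $N_t\geq1$, although the tropical count is $0$ for any choice of multiplicities.
\end{example}

\end{document}
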